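\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ner}{\mathrm{N}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\comma}[2]{#1/\hspace{-3pt}/#2}

\begin{document}

\begin{frontmatter}

\title{Homotopy pullbacks induced by lax $\omega$-functors:\\ a two-sided Theorem B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the classifying space of the comma object of two lax functors into a weak $\omega$-category with the homotopy pullback of classifying spaces. With no hypothesis on the functors, the comparison map lies in the saturated class generated by the pushout-products of their transition maps, and this is optimal. Quillen's Theorem B, for lax functors in every dimension, and the Blakers--Massey theorem are special cases. We also give an explicit model for the homotopy fibres of an arbitrary lax functor.
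\end{abstract}

\end{frontmatter}

\section{Introduction and summary}

Classifying spaces turn categorical structures into homotopy types, and a basic problem is to decide which categorical constructions they turn into homotopy pullbacks. We study this problem for comma constructions, in all dimensions.

The subject begins with Quillen's Theorem B \cite{quillen}. Given a functor $G:\B\to\C$, each arrow $v:z\to z'$ of $\C$ induces a \emph{transition map} $v^*:|z'/G|\to|z/G|$ between classifying spaces of comma categories. If all these maps are homotopy equivalences, then $|z/G|$ is the homotopy fibre of $|\B|\to|\C|$ at $z$. Cegarra \cite[Theorem 3.2]{cegarra} proved this for $2$-functors, using the homotopy fibre $2$-categories $\comma{z}{G}$. His theorem was extended to lax functors between bicategories by Calvo, Cegarra and Heredia \cite{cch}, to strict $\omega$-functors by Ara \cite{ara}, and to functors of $(\infty,\infty)$-categories by Gepner and Heine \cite{gh}.

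If $F:\A\to\C$ is a second functor, the comma object $\comma{F}{G}$ comes with a comparison map
$$\kappa:|\comma{F}{G}|\longrightarrow |\A|\times^h_{|\C|}|\B|.$$
Quillen's hypothesis on $G$ makes $\kappa$ an equivalence. For this, see Barwick and Kan \cite{bk} for categories, Cegarra, Heredia and Remedios \cite{chr} for bicategories, Ara \cite{ara} for strict $\omega$-categories, and Heine \cite[Theorem 4.4.5]{heine} for $(\infty,\infty)$-categories. In another direction, Moerdijk and Nuiten \cite{mn} proved Theorem B for actions of simplicial categories with the equivalences of any left Bousfield localization in place of homotopy equivalences.

In each of these results, one functor bears the whole hypothesis. But $F$ has transition maps as well, namely $u_*:|\comma{F}{z}|\to|\comma{F}{z'}|$ for $u:z\to z'$. Our main result, Theorem \ref{main}, uses both families and assumes nothing about either. It states that
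\begin{equation}\label{slogan}
\kappa\in\big\langle\, u_*\,\square\,v^*\ \big|\ u,v\text{ arrows of }\C\,\big\rangle .
\end{equation}
Here $\square$ is the pushout-product, and $\langle-\rangle$ is the closure under equivalences, composition, cobase change and homotopy colimits. The codomain $\C$ is any weak $\omega$-category in the complicial sense of Street and Verity \cite{street,verity2}, and $F$ and $G$ are lax functors, that is, arbitrary simplicial maps. The statement is optimal, because every pushout-product occurs as such a map $\kappa$. It has the following consequences.
\begin{itemize}
\item Theorem B and its converse hold for lax functors in every dimension, and relative to every localization of spaces (Corollary \ref{B}).
\item If the maps $u_*$ are $m$-connected and the maps $v^*$ are $n$-connected, then $\kappa$ is $(m+n+1)$-connected, and this bound is sharp (Corollary \ref{conn}). Theorem B is the limiting case $m=-1$, $n=\infty$. The Blakers--Massey theorem is another special case (Example \ref{bm}).
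\item The map $\kappa$ is an equivalence under conditions which do not force either functor to satisfy Quillen's hypothesis. For instance, it is enough that the $u_*$ be surjective on components and the $v^*$ acyclic (Corollary \ref{join}).
\end{itemize}
To our knowledge, (\ref{slogan}) and Corollaries \ref{conn} and \ref{join} are new even for ordinary categories, and Theorem B for lax functors was known only up to dimension two.

We also remove the hypothesis from the description of homotopy fibres. By Theorem \ref{zigzag}, iterating the comma construction gives the homotopy fibres of any lax functor, and for a strict $n$-functor the models obtained are strict $n$-categories. For ordinary categories, zigzag models of this kind go back to Evrard \cite{evrard} and to Dwyer, Kan and Smith \cite{dks}.

The proof of (\ref{slogan}) has two parts. The first reduces it to a statement about diagrams of spaces, by a deformation whose strict counterpart is due to Ara \cite{ara}. The second, Lemma \ref{key}, rests on the following observation. Given a factorization system, a map from a diagram whose arrows are in the left class to a diagram whose arrows are in the right class factors through a locally constant diagram. Our use of factorization systems and pushout-products is inspired by the work of Anel, Biedermann, Finster and Joyal \cite{abfj} on the Blakers--Massey theorem.

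Our lax functors are normal, and $F$ and $G$ have the same variance. We do not treat the non-normal and mixed lax--oplax situations of \cite{cch,chr}, nor the sheaves of \cite{mn}. We also leave aside the translation from the complicial model to the language of \cite{gh,heine}.

Three sections follow. Section 2 fixes notation and collects what we need about complicial sets, saturated classes and left fibrations. Section 3 contains the main theorem, its proof and its corollaries. In Section 4 we apply it to strict pullbacks and to homotopy fibres.

\section{Preliminaries and notations}

Our general references are \cite{gj} for simplicial sets and \cite{htt} for $\infty$-categories. An edge $u$ of a simplicial set goes from $d_1u$ to $d_0u$, and ``weak equivalence'' means weak homotopy equivalence. The realization $|X|$ is regarded as an object of the $\infty$-category $\Spc$ of spaces. Limits and colimits in $\Spc$ are homotopy limits and colimits, while those of simplicial sets are strict.

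\begin{definition}
A \emph{weak $\omega$-category} is a weak inner complicial set in the sense of \cite{verity2}. That is, it is a simplicial set $\C$ with a set of simplices of positive dimension, called \emph{thin}, which contains the degenerate ones and satisfies the two conditions below for all $0<k<n$. A face of $\Delta[n]$ is called \emph{admissible} if it contains the vertices $k-1,k,k+1$.
\begin{enumerate}
\item[(C1)] Every horn $\Lambda^k[n]\to\C$ whose admissible faces are thin has a thin filler.
\item[(C2)] If all admissible faces of an $n$-simplex $x$ are thin, and so are $d_{k-1}x$ and $d_{k+1}x$, then $d_kx$ is thin.
\end{enumerate}
The vertices and edges of $\C$ are its \emph{objects} and \emph{arrows}, and $|\C|$ is its \emph{classifying space}. A \emph{lax functor} $\A\to\C$ is a simplicial map. No preservation of thinness is required, so we allow $\A$ to be any simplicial set.
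\end{definition}

\begin{example}
A quasi-category is a weak $\omega$-category, with all simplices of positive dimension thin. So is the Street nerve of a strict $\omega$-category, where a simplex is thin when its top cell is an identity \cite{street,verity1}. So are all the weak complicial sets of \cite{verity2}, including the saturated ones that model $(\infty,n)$-categories \cite{loubaton}.

For a $2$-category, the Street nerve is, up to conventions of orientation, the geometric nerve used in \cite{cegarra}. It realizes the usual classifying space \cite{bc}, and simplicial maps between geometric nerves are the normal lax functors.
\end{example}

A class of maps in $\Spc$ is \emph{saturated} if it contains the equivalences and is closed under composition, cobase change and colimits in the $\infty$-category of arrows. For a set $S$ of maps, let $\langle S\rangle$ be the saturated class it generates, and let $S^\perp$ be the class of maps right orthogonal to $S$. The pair $(\langle S\rangle,S^\perp)$ is a factorization system \cite[Proposition 5.5.5.7]{htt}. By \cite[\S 5.2.8]{htt}, this gives the following.

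\begin{fact}\label{fs}
\begin{enumerate}
\item[(i)] Every map of diagrams of spaces factors as a map which is objectwise in $\langle S\rangle$, followed by one which is objectwise in $S^\perp$.
\item[(ii)] The class $\langle S\rangle$ is closed under retracts. If it contains $f$ and $gf$, it contains $g$.
\item[(iii)] The class $S^\perp$ is closed under composition and base change. If it contains $g$ and $gf$, it contains $f$.
\item[(iv)] A map in both classes is an equivalence.
\end{enumerate}
\end{fact}

Given maps of spaces $s:X\to Y$, $t:U\to V$ and $r:Z\to W$, we write
$$s\,\square\,t:(X\times V)\sqcup_{X\times U}(Y\times U)\to Y\times V,\qquad
r^t:Z^V\to W^V\times_{W^U}Z^U.$$
By adjunction, $r$ is right orthogonal to $s\,\square\,t$ if and only if $r^t$ is right orthogonal to $s$. The homotopy fibres of $s\,\square\,t$ are the joins of a homotopy fibre of $s$ with a homotopy fibre of $t$.

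Now let $C$ be any simplicial set. For $X$ and $K$ over $C$, put $X_K=K\times_CX$. In particular, we have $X_\sigma$ for each simplex $\sigma:\Delta[n]\to C$. We call $X\to C$ \emph{right sharp} if $X_{\sigma(0)}\to X_\sigma$ is a weak equivalence for all $\sigma$, and \emph{left sharp} if $X_{\sigma(n)}\to X_\sigma$ is one for all $\sigma$. These are one-sided forms of Rezk's sharp maps \cite{rezk}. The next lemma is standard.

\begin{lemma}\label{sharp}
\begin{enumerate}
\item[(i)] If $X\to C$ is right sharp and $K\to L$ is a left anodyne map over $C$, then $X_K\to X_L$ is a weak equivalence. The same holds with ``left'' and ``right'' interchanged.
\item[(ii)] Every left fibration is left sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pullback preserves colimits and monomorphisms, so it is enough to treat $\Lambda^k[n]\subset\Delta[n]$ with $0\leq k<n$. Thus we must show that $X_{\{0\}}\to X_{\Lambda^k[n]}$ is a weak equivalence.

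If $J$ is a nonempty union of faces of $\Delta[n]$ containing $0$, then $X_{\{0\}}\to X_J$ is a weak equivalence, by gluing and induction on the number of faces. This settles the case $k=0$. For $k>0$, the horn is obtained from such a $J$ by attaching the $0$th face along $\Lambda^{k-1}[n-1]$. By induction on $n$, the map $X_J\to X_{\Lambda^k[n]}$ is then a pushout of a trivial cofibration. The second statement is dual.

(ii) We may assume $C=\Delta[n]$. Since $\{0\}\times X\to\Delta[1]\times X$ is left anodyne, the contraction of $\Delta[n]$ onto $n$ lifts to a homotopy starting at $1_X$. This homotopy preserves $X_{\{n\}}$ and ends in it. \qed
\end{proof}

We shall use the covariant model structure and straightening in the following form; see \cite[\S 2.1.4 and 2.1.3.1, 2.2.1.2, 2.2.3.12, 5.1.1.1]{htt}. A diagram $C\to\Spc$ is \emph{locally constant} if it carries every edge to an equivalence.

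\begin{fact}\label{st}
Simplicial sets over $C$ form a simplicial model category whose cofibrations are the monomorphisms and whose fibrant objects are the left fibrations. Its weak equivalences, the covariant equivalences, include the left anodyne maps. Its underlying $\infty$-category is $\Fun(C,\Spc)$.

The diagram attached to a left fibration $X\to C$ takes a vertex $z$ to $|X_z|$, and an edge $u:z\to z'$ to the map given by $X_z\to X_u\xleftarrow{\sim}X_{z'}$. It is locally constant if and only if $X\to C$ is a Kan fibration.
\end{fact}

We write $P_F:C\to\Spc$ for the diagram attached to an arbitrary map $F:A\to C$. For a vertex $z:\Delta[0]\to C$, we have $\Map(P_z,P)\simeq P(z)$, naturally in $P$. For an edge $v:z\to z'$, the inclusions $\{1\}\to\Delta[1]\leftarrow\{0\}$, the second of which is left anodyne, define a map
$$v^\sharp:P_{z'}\to P_z .$$
It corepresents $P(v):P(z)\to P(z')$.

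\section{Homotopy cartesian squares induced by lax functors}

From now on, $\C$ is a weak $\omega$-category. We call a simplicial map $H:M\times K\to\C$ \emph{oriented} if every simplex of the form $H(e,s_kx)$ with $k\geq1$ is thin. The definition gives at once the following property:
\begin{itemize}
\item[$(*)$] If $H$ is oriented, then so is $(e,x)\mapsto H(\mu(e,x),\varphi x)$, for any simplicial maps $\mu:M'\times K'\to M$ and $\varphi:K'\to K$.
\end{itemize}
A \emph{transformation} $f\Rightarrow g$ between lax functors $K\to\C$ is an oriented homotopy $\Delta[1]\times K\to\C$ from $f$ to $g$. Constant homotopies are transformations, since degenerate simplices are thin.

\begin{definition}
The \emph{comma object} $\comma{F}{G}$ of two lax functors $F:\A\to\C$ and $G:\B\to\C$ is the simplicial set whose $n$-simplices are the triples $(a,h,b)$ with $a:\Delta[n]\to\A$, $b:\Delta[n]\to\B$ and $h:Fa\Rightarrow Gb$ a transformation.
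\end{definition}

Being oriented can be tested on each simplex of $K$. Hence maps $K\to\comma{F}{G}$ are the triples of the same kind defined on $K$. We write $\C$ for the identity of $\C$, and regard simplices of $\C$ as lax functors. Thus
$$\comma{F}{G}=\A\times_\C(\comma{\C}{G})=(\comma{F}{\C})\times_\C\B,$$
where $\comma{\C}{G}$ lies over $\C$ by its first component and $\comma{F}{\C}$ by its last. Constant homotopies give an inclusion $\A\times_\C\B\to\comma{F}{G}$.

\begin{example}\label{strict}
Oriented maps on $\Delta[1]\times\Delta[n]$ are the thinness-preserving maps on Verity's lax Gray tensor product $\Delta[1]\otimes\Delta[n]$, which corresponds to the Gray tensor product of strict $\omega$-categories \cite[\S\S 7.2, 11.4]{verity1}. So, for strict $\omega$-functors, $\comma{F}{G}$ is the Street nerve of the comma $\omega$-category of Ara and Maltsiniotis \cite{am2,ara}.

In particular, let $G$ be a $2$-functor, and take the opposites of the geometric nerves of \cite{cegarra}, whose edges run from $d_0$ to $d_1$. An edge $(x,v)\to(x',v')$ of $\comma{z}{G}$ then consists of a morphism $f:x\to x'$ and a deformation $Gf\circ v\Rightarrow v'$, and $\comma{z}{G}$ is the nerve of the homotopy fibre $2$-category of that paper. Comma objects with the other orientation are obtained as $(\comma{G^{op}}{F^{op}})^{op}$. Our results cover them too, because $\C^{op}$ is again a weak $\omega$-category.
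\end{example}

The tautological transformation on $\comma{F}{G}$ is a homotopy in the square
\begin{equation}\label{square}
\vcenter{\xymatrix{|\comma{F}{G}|\ar[r]\ar[d]&|\B|\ar[d]^{|G|}\\ |\A|\ar[r]^{|F|}&|\C|.}}
\end{equation}
It therefore defines a comparison map, natural in $\A$ and $\B$ over $\C$,
$$\kappa_{F,G}:|\comma{F}{G}|\longrightarrow|\A|\times^h_{|\C|}|\B|.$$
Each arrow $u:z\to z'$ of $\C$ gives inclusions
$$\comma{F}{z}\to\comma{F}{u}\xleftarrow{\sim}\comma{F}{z'},\qquad
\comma{z'}{G}\to\comma{u}{G}\xleftarrow{\sim}\comma{z}{G}.$$
The marked ones are weak equivalences, by Lemmas \ref{retract} and \ref{diagram} below. We thus obtain the \emph{transition maps}
$$u_*:|\comma{F}{z}|\to|\comma{F}{z'}|,\qquad u^*:|\comma{z'}{G}|\to|\comma{z}{G}|.$$
For strict functors, they are homotopic to the maps given by composition with $u$ (cf.\ \cite[\S 2]{ara}). Our main result is the following.

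\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $F:\A\to\C$ and $G:\B\to\C$ be any lax functors into a weak $\omega$-category. Then $\kappa_{F,G}$ belongs to the saturated class generated by the maps $u_*\,\square\,v^*$, where $u$ and $v$ range independently over the arrows of $\C$.
\item[(ii)] For any two maps of spaces $s$ and $t$, there are functors $F$ and $G$ from ordinary small categories to $[1]=\{0\xrightarrow{u}1\}$ such that $u_*\simeq s$, $u^*\simeq t$ and $\kappa_{F,G}\simeq s\,\square\,t$.
\end{enumerate}
\end{theorem}

Thus, for saturated classes $\Lc_1$, $\Lc_2$ and $\Lc$, the implication ``if all $u_*$ are in $\Lc_1$ and all $v^*$ are in $\Lc_2$, then $\kappa_{F,G}\in\Lc$'' is valid in general exactly when $\Lc_1\,\square\,\Lc_2\subseteq\Lc$.

The proof needs four lemmas. The first says that transformations can be composed. It is an instance of Verity's results on Gray tensor products \cite{verity2}, and we give a direct argument.

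\begin{lemma}\label{compose}
Every oriented map $H:\Lambda^1[2]\times K\to\C$ extends to an oriented map $\Delta[2]\times K\to\C$.
\end{lemma}

\begin{proof}
Attaching the nondegenerate simplices of $K$ in order of dimension, we are reduced to extending from $\Lambda^1[2]\times\Delta[n]\cup\Delta[2]\times\partial\Delta[n]$ to $\Delta[2]\times\Delta[n]$. The nondegenerate simplices of the latter are the chains in $[2]\times[n]$. We say that $(e,i)$ lies in row $e$ and column $i$. Call a chain \emph{special} if two of its elements, neither of them the least, lie in the same column. Being oriented means that special chains go to thin simplices.

The chains on which $H$ is not yet defined are those that meet every column and both rows $0$ and $2$. Call them \emph{missing}. For a missing chain $\gamma$, let $j=j(\gamma)$ be least such that $(2,j)\in\gamma$, and call $\gamma$ \emph{complete} if $(1,j)\in\gamma$. The rule
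$$\gamma\mapsto\gamma'=\gamma\setminus\{(1,j)\}$$
is a bijection from the complete chains to the other missing chains, and it preserves $j$. We define $H$ on the pairs $\gamma,\gamma'$ in order of decreasing $j$ and, for fixed $j$, of increasing cardinality.

Consider a complete $\gamma$. Deleting $(2,j)$ gives a chain which is not missing or has larger $j$. Deleting an element other than $(1,j)$ and $(2,j)$ gives a chain which is not missing, or is complete and shorter with the same $j$. So $H$ is already defined on the horn of $\gamma$ at the vertex $(1,j)$, but not on $\gamma$ or $\gamma'$. This vertex has successor $(2,j)$, and it has a predecessor $w$ because $\gamma$ meets row $0$. The admissible faces contain $w$, $(1,j)$ and $(2,j)$, so they are special. By (C1) we may choose a thin filler $H(\gamma)$, which also defines $H(\gamma')$.

It remains to check that $H(\gamma')$ is thin when $\gamma'$ is special. In that case $w$ is not the least element of $\gamma$, since otherwise all the other elements of $\gamma'$ would lie in row $2$, hence in distinct columns. Therefore $\gamma\setminus\{w\}$ is special. So is $\gamma\setminus\{(2,j)\}$, which comes from $\gamma'$ on replacing $(2,j)$ by $(1,j)$. Now (C2) applies. \qed
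\end{proof}

\begin{lemma}\label{retract}
\begin{enumerate}
\item[(i)] The projection $\comma{\C}{G}\to\C$ is right sharp.
\item[(ii)] The inclusion $\B\to\comma{\C}{G}$ is right anodyne, and the inclusion $\A\to\comma{F}{\C}$ is left anodyne.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma:\Delta[p]\to\C$ be a simplex. Put $K=\comma{\sigma}{G}$, with tautological triple $(a,h,b)$. We must show that the inclusion of $a^{-1}(0)=\comma{\sigma(0)}{G}$ in $K$ is a weak equivalence.

Define $\rho:\Delta[1]\times\Delta[p]\to\Delta[p]$ by $\rho(0,i)=0$ and $\rho(1,i)=i$. Each simplex $\rho(e,s_kx)$ with $k\geq1$ is degenerate. Indeed, if $e_k=e_{k+1}$, its vertices in positions $k$ and $k+1$ agree. If not, then $e_{k-1}=e_k=0$, and its vertices in positions $k-1$ and $k$ agree. Hence $\sigma\rho(1\times a)$ is a transformation from the constant map $\sigma(0)$ to $\sigma a$. Together with $h:\sigma a\Rightarrow Gb$, it forms an oriented map on $\Lambda^1[2]\times K$. By Lemma \ref{compose}, this extends to an oriented map $H$ on $\Delta[2]\times K$.

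Define $\mu:[1]\times[1]\to[2]$ by $\mu(0,e')=e'$ and $\mu(1,e')=2$. By $(*)$, the formula
$$h'(e,(e',x))=H(\mu(e,e'),x)$$
gives a transformation $\sigma\rho(1\times a)\Rightarrow Gb\,\pr$ of lax functors on $\Delta[1]\times K$, where $\pr$ is the projection to $K$. The triple $(\rho(1\times a),h',b\,\pr)$ is then a homotopy $\Delta[1]\times K\to K$. It is the identity at $e'=1$, takes values in $a^{-1}(0)$ at $e'=0$, and preserves $a^{-1}(0)$. This proves (i).

(ii) Put $K=\comma{\C}{G}$, with tautological triple $(a,h,b)$, and let $i:\B\to K$ be the inclusion. By $(*)$, the formula $h'(e,(e',x))=h(\max(e,e'),x)$ defines a transformation. The triple $(h,h',b\,\pr)$ is a homotopy $\Delta[1]\times K\to K$ from $1_K$ to $ib$ which is constant on $\B$. Together with the inclusion of $K$ as $\{0\}\times K$, it exhibits $i$ as a retract of
$$\{1\}\times K\ \cup\ \Delta[1]\times\B\longrightarrow\Delta[1]\times K,$$
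which is right anodyne by the dual of \cite[Corollary 2.1.2.7]{htt}. For $\A\to\comma{F}{\C}$, use $\min$ in place of $\max$ and exchange the ends of the homotopy. \qed
\end{proof}

The next lemma expresses comma objects in terms of diagrams of spaces on the underlying simplicial set of $\C$.

\begin{lemma}\label{diagram}
Factor $F$ as a left anodyne map $\A\to\A'$ followed by a left fibration $F':\A'\to\C$.
\begin{enumerate}
\item[(i)] For every $G$, the maps $\comma{F}{G}\to\comma{F'}{G}\leftarrow\A'\times_\C\B$ are weak equivalences.
\item[(ii)] The projection $\comma{F}{\C}\to\C$ is left sharp. Moreover, $P_F(z)\simeq|\comma{F}{z}|$ and $P_F(u)\simeq u_*$, naturally in $F$.
\item[(iii)] For every $G$, there is a left adjoint functor $\Phi:\Fun(\C,\Spc)\to\Spc$ with $\Phi(P_F)\simeq|\comma{F}{G}|$, naturally in $F$. In particular, $\Phi(v^\sharp)\simeq v^*$.
\end{enumerate}
\end{lemma}

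\begin{proof}
(i) The first map is the pullback of the left anodyne map $\A\to\A'$ along the right sharp map $\comma{\C}{G}\to\C$. The second is the pullback of the right anodyne map $\B\to\comma{\C}{G}$ along the left sharp map $F'$. Both are weak equivalences by Lemma \ref{sharp}.

(ii) Apply (i) with $G$ a simplex $\sigma$ of $\C$. It identifies $|\comma{F}{\sigma}|$ with $|\A'_\sigma|$, naturally in $\sigma$. The claims follow from Lemma \ref{sharp}(ii) and Fact \ref{st}.

(iii) The functor $-\times_\C(\comma{\C}{G})$ on simplicial sets over $\C$ is a left adjoint. It preserves monomorphisms and commutes with products by simplicial sets. It carries left anodyne maps to weak equivalences, as in (i). A covariant equivalence between left fibrations is a simplicial homotopy equivalence over $\C$, so it also goes to a weak equivalence. By functorial factorization, so does every covariant equivalence. We therefore have a simplicial left Quillen functor, which induces the required left adjoint \cite[Proposition 5.2.4.6]{htt}. The last assertion follows from the definitions of $v^\sharp$ and $v^*$. \qed
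\end{proof}

The two families of transition maps interact in the following lemma.

\begin{lemma}\label{key}
Let $C$ be a simplicial set and $\Phi:\Fun(C,\Spc)\to\Spc$ a left adjoint. Let $\eta:P\to\widehat P$ be initial among the maps from $P$ to locally constant diagrams. Then
$$\Phi(\eta)\in\big\langle\,P(u)\,\square\,\Phi(v^\sharp)\ \big|\ u,v\in C_1\,\big\rangle.$$
\end{lemma}

\begin{proof}
Let $\Lc$ be the class in the statement, and put
$$S=\{P(u)\mid u\in C_1\},\qquad Q(z)=\Phi(P_z),\qquad W=\Phi(\widehat P).$$
Factor $\Phi(\eta)$ as
$$\Phi(P)\xrightarrow{\ \ell\ }Z\xrightarrow{\ r\ }W,$$
with $\ell\in\Lc$ and $r$ right orthogonal to all the generators of $\Lc$. We shall construct a section of $r$ under $\Phi(P)$. Such a section makes $\Phi(\eta)$ a retract of $\ell$, which proves the lemma.

Let $\Psi$ be right adjoint to $\Phi$, and use the unit $\widehat P\to\Psi W$ to form the pullback
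$$E=\widehat P\times_{\Psi W}\Psi Z.$$
For a diagram $D$ over $\widehat P$, maps $D\to E$ over $\widehat P$ correspond naturally to maps $\Phi(D)\to Z$ over $W$. Let $\lambda:P\to E$ correspond to $\ell$.

\smallskip
\emph{Step 1: $E(v)\in S^\perp$ for every edge $v:z\to z'$.} We have
$$(\Psi Z)(z)\simeq\Map(P_z,\Psi Z)\simeq Z^{Q(z)},$$
naturally in $Z$, and $v$ acts by restriction along $t=\Phi(v^\sharp):Q(z')\to Q(z)$. Hence $E(v)$ is the composite
$$\widehat P(z)\times_{W^{Q(z)}}Z^{Q(z)}\longrightarrow
\widehat P(z)\times_{W^{Q(z')}}Z^{Q(z')}\longrightarrow
\widehat P(z')\times_{W^{Q(z')}}Z^{Q(z')}.$$
The second map is an equivalence, because $\widehat P$ is locally constant. The first is a base change of $r^t$. Finally $r^t\in S^\perp$, since $r$ is right orthogonal to $s\,\square\,t$ for every $s\in S$.

\smallskip
\emph{Step 2: $\lambda$ factors through a locally constant diagram.} Factor $\lambda$ as $P\to P'\to E$, with the first map objectwise in $\langle S\rangle$ and the second objectwise in $S^\perp$. For an edge $v:z\to z'$, consider
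$$\xymatrix{P(z)\ar[r]\ar[d]_{P(v)}&P'(z)\ar[r]\ar[d]^{P'(v)}&E(z)\ar[d]^{E(v)}\\
P(z')\ar[r]&P'(z')\ar[r]&E(z').}$$
In the left square, the three maps other than $P'(v)$ lie in $\langle S\rangle$. So $P'(v)\in\langle S\rangle$, by Fact \ref{fs}(ii). In the right square, the three maps other than $P'(v)$ lie in $S^\perp$, by Step 1. So $P'(v)\in S^\perp$, by Fact \ref{fs}(iii). Hence $P'(v)$ is an equivalence.

\smallskip
\emph{Step 3: the section.} By Step 2 and the universal property of $\eta$, the map $\lambda$ extends to a map $\widehat\lambda:\widehat P\to E$. Its composite with $E\to\widehat P$ is an endomorphism of $\widehat P$ under $P$. By the same universal property, this is homotopic under $P$ to the identity. Thus $\widehat\lambda$ is a map under $P$ and over $\widehat P$. It corresponds to a map $W\to Z$ under $\Phi(P)$ and over $W$, as required. \qed
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
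(i) Factor $F$ as an anodyne map $\A\to\widehat\A$ followed by a Kan fibration $\widehat F$, and let $\eta:P_F\to P_{\widehat F}$ be the induced map. By Fact \ref{st}, $P_{\widehat F}$ is locally constant, and every locally constant diagram is represented by a Kan fibration $X\to\C$. For such an $X$, the restriction $\Map_\C(\widehat\A,X)\to\Map_\C(\A,X)$ is a trivial fibration. So $\eta$ satisfies the hypothesis of Lemma \ref{key}. Taking $\Phi$ from Lemma \ref{diagram}, we conclude that the top map of
$$\xymatrix{|\comma{F}{G}|\ar[r]\ar[d]_{\kappa_{F,G}}&|\comma{\widehat F}{G}|\ar[d]^{\kappa_{\widehat F,G}}\\
|\A|\times^h_{|\C|}|\B|\ar[r]^{\sim}&|\widehat\A|\times^h_{|\C|}|\B|}$$
lies in the saturated class generated by the maps $u_*\,\square\,v^*$.

It remains to see that $\kappa_{\widehat F,G}$ is an equivalence. The inclusion $\widehat\A\times_\C\B\to\comma{\widehat F}{G}$ is a weak equivalence, by Lemma \ref{diagram}(i). Its composite with $\kappa_{\widehat F,G}$ is the canonical map from the pullback to the homotopy pullback, which is an equivalence because $\widehat F$ is a Kan fibration.

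\smallskip
(ii) Using categories of simplices, represent the given maps by functors $s:X\to Y$ and $t:U\to V$. We identify categories with their nerves. Let $\A$ be obtained from $X\sqcup Y$ by adjoining an arrow $x\to y$ for each arrow $sx\to y$ of $Y$. Let $\B$ be obtained from $V\sqcup U$ by adjoining an arrow $p\to q$ for each arrow $p\to tq$ of $V$. The retractions $\A\to Y$ and $\B\to V$ given by $s$ and $t$ are adjoint to the inclusions, so they are weak equivalences.

Let $F$ send $X$ to $0$ and $Y$ to $1$, and let $G$ send $V$ to $0$ and $U$ to $1$. Then
$$\comma{F}{0}=X,\qquad\comma{F}{1}=\A,\qquad\comma{1}{G}=U,\qquad\comma{0}{G}=\B,$$
and $u_*\simeq s$, $u^*\simeq t$. As $\C=[1]$ is contractible, $\kappa_{F,G}$ is equivalent to the projection $\comma{F}{G}\to\A\times\B\to Y\times V$.

Let $M=(\Delta[1]\times X)\cup_{\{1\}\times X}Y$ be the simplicial mapping cylinder of $s$. The natural map $M\to\A$ over $\C$ is a weak equivalence, and it is an isomorphism over $0$. By Lemma \ref{diagram}(ii), it is a covariant equivalence. By Lemma \ref{diagram}(iii), we may therefore replace $\comma{F}{G}$ by
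$$M\times_\C(\comma{\C}{G})=\big(X\times(\comma{\C}{G})\big)\cup_{X\times U}(Y\times U).$$
Now $U\to\comma{\C}{G}\to V$ factors $t$ as a monomorphism followed by a weak equivalence. So the projection from this pushout to $Y\times V$ represents $s\,\square\,t$. \qed

\medskip
Our first consequence is Theorem B, together with its converse. It applies when $\Lc$ is the class of equivalences, the class of equivalences for a homology theory, or the class of maps inverted by any localization of spaces.

\begin{corollary}\label{B}
Let $\Lc$ be a saturated class with the two-out-of-three property. For a lax functor $G:\B\to\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $v^*\in\Lc$ for every arrow $v$ of $\C$;
\item[(b)] $\kappa_{F,G}\in\Lc$ for every lax functor $F:\A\to\C$;
\item[(c)] for every object $z$, the map $\kappa_{z,G}$ from $|\comma{z}{G}|$ to the homotopy fibre of $|G|$ at $z$ is in $\Lc$.
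\end{enumerate}
The same holds with the roles of $F$ and $G$ interchanged.
\end{corollary}

\begin{proof}
For any $s:X\to Y$ and $t$, the maps $1_X\times t$ and $1_Y\times t$ are colimits of copies of $t$. The second is the composite of a cobase change of the first with $s\,\square\,t$. So $s\,\square\,t\in\langle t\rangle$ by Fact \ref{fs}(ii), and Theorem \ref{main} shows that (a) implies (b). Condition (c) is a special case of (b).

For $v:z\to z'$, both inclusions of a vertex in $\Delta[1]$ induce equivalences on homotopy pullbacks. Under these, $\kappa_{z',G}\simeq\kappa_{z,G}\circ v^*$. Hence (c) implies (a). The argument for $F$ is symmetric. \qed
\end{proof}

A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected. Every map is $(-1)$-connected, and the $0$-connected maps are those surjective on components.

\begin{corollary}\label{conn}
Let $m,n\geq-1$. If all the maps $u_*$ are $m$-connected and all the maps $v^*$ are $n$-connected, then $\kappa_{F,G}$ is $(m+n+1)$-connected. For no $m$ and $n$ can this bound be improved.
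\end{corollary}

\begin{proof}
The join of an $(m-1)$-connected space and an $(n-1)$-connected space is $(m+n)$-connected. So the maps $u_*\,\square\,v^*$ are $(m+n+1)$-connected, and such maps form a saturated class. For sharpness, apply Theorem \ref{main}(ii) to $S^m\to pt$ and $S^n\to pt$. Their pushout-product is $S^{m+n+1}\to pt$. \qed
\end{proof}

\begin{corollary}\label{join}
The square $(\ref{square})$ is homotopy cartesian whenever the join of any homotopy fibre of any $u_*$ with any homotopy fibre of any $v^*$ is contractible. This holds in each of the following cases:
\begin{enumerate}
\item[(a)] the $u_*$ are surjective on components, and the $v^*$ have acyclic homotopy fibres;
\item[(b)] for some prime $p$, the homotopy fibres of the $u_*$ are $\mathbb{Z}[1/p]$-acyclic and those of the $v^*$ are $\mathbb{F}_p$-acyclic.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis says that all the maps $u_*\,\square\,v^*$ are equivalences. In cases (a) and (b), one factor of each join is nonempty and the other is connected, so the join is simply connected. It is acyclic by the K\"unneth formula, and hence contractible. \qed
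\end{proof}

\begin{example}
Take for $F$ and $G$ two objects $x$ and $y$ of $\C$, and write $\C(x,y)=\comma{x}{y}$. For a $2$-category, this has the homotopy type of the hom-category. Suppose that, for every arrow $z\to z'$, the map $|\C(x,z)|\to|\C(x,z')|$ is $m$-connected and the map $|\C(z',y)|\to|\C(z,y)|$ is $n$-connected. Then the map from $|\C(x,y)|$ to the space of paths from $x$ to $y$ in $|\C|$ is $(m+n+1)$-connected. The loop space theorems of \cite[Example 4.4]{cegarra} and \cite{ara} correspond to $x=y$, $m=-1$ and $n=\infty$.
\end{example}

\begin{example}\label{bm}
Let $A\leftarrow R\to B$ be maps of spaces, with homotopy pushout $D$ and homotopy fibres $R_a$ and $R_b$, for $a\in A$ and $b\in B$. Let $\C$ be a quasi-category representing the pushout of $\infty$-categories $A\sqcup_R(\Delta[1]\times R)\sqcup_RB$, so that $|\C|\simeq D$. By the equivalence between bifibrations and correspondences \cite{af,stevenson}, the inclusions $F$ of $A$ and $G$ of $B$ are the fibres of a functor $\C\to[1]$, and $R\to\comma{F}{G}$ is an equivalence. Thus $\kappa_{F,G}$ is the usual map $R\to A\times^h_DB$.

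Here $\comma{F}{a}$ and $\comma{b}{G}$ are contractible, while $\comma{F}{b}\simeq R_b$ and $\comma{a}{G}\simeq R_a$. So each transition map is an equivalence or the inclusion of a point in one of these fibres. By Theorem \ref{main}, the map $R\to A\times^h_DB$ lies in the saturated class generated by the inclusions
$$R_b\vee R_a\to R_b\times R_a,$$
taken over all $a$, $b$ and all base points. If $R\to A$ is $p$-connected and $R\to B$ is $q$-connected, with $p,q\geq1$, Corollary \ref{conn} shows that it is $(p+q-1)$-connected. This is the Blakers--Massey theorem. For its known refinements, compare \cite{abfj,csw,warn}.
\end{example}

\section{Homotopy fibre sequences induced by arbitrary lax functors}

Theorem \ref{main} also applies to strict pullbacks and strict fibres, through the following observation.

\begin{lemma}\label{strictpb}
If $F$ is left sharp or $G$ is right sharp, then $\A\times_\C\B\to\comma{F}{G}$ is a weak equivalence.
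\end{lemma}

\begin{proof}
This map is the pullback of $\B\to\comma{\C}{G}$ along $F$, and also the pullback of $\A\to\comma{F}{\C}$ along $G$. Apply Lemmas \ref{retract}(ii) and \ref{sharp}(i). \qed
\end{proof}

In particular, the transition maps $v^*$ of a right sharp $G$ are the maps $\B_{z'}\to\B_v\xleftarrow{\sim}\B_z$ between its strict fibres. The dual statement holds for the maps $u_*$ of a left sharp $F$.

\begin{example}
Let $P$ be a covariant and $Q$ a contravariant diagram of simplicial sets on a small category $\C$. The bar constructions $B(*,\C,P)$ and $B(Q,\C,*)$ are respectively left and right sharp over $\ner\C$, because a homotopy colimit over a category with a terminal object is the value at that object. Their pullback is the two-sided bar construction. Hence the map
$$|B(Q,\C,P)|\longrightarrow\mathrm{hocolim}\,P\times^h_{|\ner\C|}\mathrm{hocolim}\,Q$$
lies in the saturated class generated by the maps $P(u)\,\square\,Q(v)$.
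\end{example}

Now let $G:\B\to\C$ be any lax functor. Put $\B_0=\B$ and $G_0=G$, and define $G_k:\B_k\to\C$ inductively as the projection of
$$\B_k=\begin{cases}\comma{\C}{G_{k-1}}&\text{if $k$ is odd,}\\ \comma{G_{k-1}}{\C}&\text{if $k$ is even.}\end{cases}$$
Constant homotopies give inclusions $\B_0\subseteq\B_1\subseteq\cdots$ over $\C$. Let $G_\infty:\B_\infty\to\C$ be their union, and write $\B_k(z)$ for the fibre of $G_k$ at $z$. Thus $\B_1(z)=\comma{z}{G}$. For finite $k$, a vertex of $\B_k(z)$ is a vertex $b$ of $\B$ together with a zigzag
$$Gb\leftarrow z_1\rightarrow z_2\leftarrow\cdots\, z_k=z.$$
Part (ii) below extends Theorem $\mathrm{B}_n$ of \cite[\S 6]{dks} to lax functors in all dimensions.

\begin{theorem}\label{zigzag}
Let $G:\B\to\C$ be any lax functor into a weak $\omega$-category.
\begin{enumerate}
\item[(i)] The inclusion $\B\to\B_\infty$ is a weak equivalence, and every pullback of $G_\infty$ is a homotopy pullback. In particular, every object $z$ of $\C$ gives a homotopy fibre sequence
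$$|\B_\infty(z)|\to|\B|\to|\C|.$$
\item[(ii)] For $1\leq k<\infty$, the canonical map from $|\B_k(z)|$ to the homotopy fibre is an equivalence for all $z$ if and only if all the transition maps between the spaces $|\B_k(z)|$ are equivalences.
\item[(iii)] If $G$ is the nerve of a strict functor between strict $n$-categories, with $1\leq n\leq\omega$, then $\B_k$ and $\B_k(z)$ are nerves of strict $n$-categories for all $k\leq\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each inclusion $\B_{k-1}\to\B_k$ is anodyne, by Lemma \ref{retract}(ii). The map $G_k$ is right sharp for odd $k$, by Lemma \ref{retract}(i), and left sharp for even $k\geq2$, by Lemma \ref{diagram}(ii). Both properties pass to sequential unions, because these commute with pullbacks and preserve weak equivalences. So $G_\infty$ is both left and right sharp. By Lemma \ref{strictpb}, its transition maps are then equivalences. Hence, for every $F:\A\to\C$, both maps in
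$$|\A\times_\C\B_\infty|\to|\comma{F}{G_\infty}|\to|\A|\times^h_{|\C|}|\B_\infty|$$
are equivalences, by Lemma \ref{strictpb} and Corollary \ref{B}.

(ii) Lemma \ref{strictpb} identifies $|\B_k(z)|$ with $|\comma{z}{G_k}|$ for odd $k$, and with $|\comma{G_k}{z}|$ for even $k$. These identifications respect the transition maps and the maps to the homotopy fibre. Now apply Corollary \ref{B} to $G_k$.

(iii) By Example \ref{strict} and induction, each finite stage is the nerve of a comma $\omega$-category, and the projections and inclusions are nerves of strict functors. The $\omega$-category of lax arrows of an $n$-category is an $n$-category \cite[Appendice A]{am1}, so these commas are $n$-categories. Finally, the Street nerve preserves pullbacks, and it preserves sequential colimits because the orientals are finitely presented. \qed
\end{proof}

For a $2$-functor $G$, the first stage $\B_1(z)$ is the homotopy fibre $2$-category of \cite{cegarra}, and the case $k=1$ of (ii) gives Theorem 3.2 of that paper. When the hypothesis of that theorem fails, the $2$-category $\B_\infty(z)$ still models the homotopy fibre.

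\begin{thebibliography}{99}

\bibitem{abfj} M. Anel, G. Biedermann, E. Finster, A. Joyal, A generalized Blakers--Massey theorem, J. Topol. 13, 1521--1553 (2020).

\bibitem{ara} D. Ara, A Quillen Theorem B for strict $\infty$-categories, J. London Math. Soc. 100, 470--497 (2019).

\bibitem{am1} D. Ara, G. Maltsiniotis, Joint et tranches pour les $\infty$-cat\'egories strictes, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem{am2} D. Ara, G. Maltsiniotis, Un th\'eor\`eme A de Quillen pour les $\infty$-cat\'egories strictes II: la preuve $\infty$-cat\'egorique, Higher Structures 4, 284--388 (2020).

\bibitem{af} D. Ayala, J. Francis, Fibrations of $\infty$-categories, Higher Structures 4, 168--265 (2020).

\bibitem{bk} C. Barwick, D. M. Kan, A Quillen Theorem $B_n$ for homotopy pullbacks, arXiv:1101.4879 (2011).

\bibitem{bc} M. Bullejos, A. M. Cegarra, On the geometry of 2-categories and their classifying spaces, $K$-Theory 29, 211--229 (2003).

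\bibitem{cch} M. Calvo, A. M. Cegarra, B. A. Heredia, Bicategorical homotopy fiber sequences, J. Homotopy Relat. Struct. 9, 125--173 (2014).

\bibitem{cegarra} A. M. Cegarra, Homotopy fibre sequences induced by 2-functors, J. Pure Appl. Algebra 215, 310--334 (2011); arXiv:0909.4229.

\bibitem{chr} A. M. Cegarra, B. A. Heredia, J. Remedios, Bicategorical homotopy pullbacks, Theory Appl. Categ. 30, 147--205 (2015).

\bibitem{csw} W. Chach\'olski, J. Scherer, K. Werndli, Homotopy excision and cellularity, Ann. Inst. Fourier 66, 2641--2665 (2016).

\bibitem{dks} W. G. Dwyer, D. M. Kan, J. H. Smith, Homotopy commutative diagrams and their realizations, J. Pure Appl. Algebra 57, 5--24 (1989).

\bibitem{evrard} M. Evrard, Fibrations de petites cat\'egories, Bull. Soc. Math. France 103, 241--265 (1975).

\bibitem{gh} D. Gepner, H. Heine, Colimits in oriented category theory, arXiv:2608.02592 (2026).

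\bibitem{gj} P. G. Goerss, J. F. Jardine, Simplicial homotopy theory, Progress in Mathematics 174, Birkh\"auser (1999).

\bibitem{heine} H. Heine, Stable homotopy theory of higher categories with adjoints, arXiv:2610.35861 (2026).

\bibitem{loubaton} F. Loubaton, The complicial model of $(\infty,\omega)$-categories, arXiv:2207.08504.

\bibitem{htt} J. Lurie, Higher topos theory, Annals of Mathematics Studies 170, Princeton University Press (2009).

\bibitem{mn} I. Moerdijk, J. Nuiten, An extension of Quillen's Theorem B, Algebr. Geom. Topol. 20, 1769--1794 (2020).

\bibitem{quillen} D. Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341, 85--147, Springer (1973).

\bibitem{rezk} C. Rezk, Fibrations and homotopy colimits of simplicial sheaves, arXiv:math/9811038 (1998).

\bibitem{stevenson} D. Stevenson, Model structures for correspondences and bifibrations, arXiv:1807.08226 (2018).

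\bibitem{street} R. Street, The algebra of oriented simplexes, J. Pure Appl. Algebra 49, 283--335 (1987).

\bibitem{verity1} D. Verity, Complicial sets characterising the simplicial nerves of strict $\omega$-categories, Mem. Amer. Math. Soc. 193, no. 905 (2008).

\bibitem{verity2} D. Verity, Weak complicial sets I. Basic homotopy theory, Adv. Math. 219, 1081--1149 (2008).

\bibitem{warn} D. W\"arn, Path spaces of pushouts, arXiv:2402.12339 (2024).

\end{thebibliography}
\end{document}
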